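\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\title[Large time convergence for nonconvex Hamilton-Jacobi equations]{Large time convergence for isotropic and other layered nonconvex Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B40, 35F21, 49L25}
\keywords{large time behavior, nonconvex, Hamilton-Jacobi equation, isotropic Hamiltonian, min-max formula, viscosity solution}

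\begin{document}

\begin{abstract}
We prove that every spatially periodic solution of $u_t+\varphi(|Du|)+V(x)=0$ converges, up to a linear function of time, to a stationary solution. The dimension and the periodic Lipschitz potential $V$ are arbitrary. The profile $\varphi$ is any continuous, coercive, piecewise strictly monotone function, so it may have any number of wells at any heights. This follows from a theorem on Hamiltonians built from quasiconvex and quasiconcave layers, which also contains the classical convergence theorems for convex Hamiltonians on the torus. An example shows that isotropy cannot be weakened to evenness.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $\TT^d=\RR^d/\mathbb Z^d$, $d\geq1$, and let $H(p,x):\RR^d\times\TT^d\to\RR$ be continuous and coercive in $p$. We study the viscosity solution of
\begin{equation}\label{HJ}
\begin{cases}
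u_t+H(Du,x)=0 & (x,t)\in\TT^d\times(0,\infty),\\
u(x,0)=u_0(x) & x\in\TT^d.
\end{cases}\tag{HJ}
\end{equation}
There is exactly one constant $c$ for which the ergodic problem
\begin{equation}\label{EP}
H(Dv,x)=c,\qquad x\in\TT^d, \tag{E}
\end{equation}
has a solution, and $u+ct$ is bounded. We call $H$ \emph{convergent} if, for every $u_0\in C(\TT^d)$, the function $u(\cdot,t)+ct$ converges uniformly to a solution of \eqref{EP} as $t\to\infty$.

Coercivity is not enough for this. As observed in \cite{BS}, the Hamiltonian $|p+1|-1$ has traveling waves such as $\frac1{10}\sin2\pi(x-t)$. These waves rely on a preferred direction of motion. The problem we address is whether the isotropic Hamiltonians
\begin{equation}\label{radial}
H(p,x)=\varphi(|p|)+V(x)
\end{equation}
are convergent when $\varphi$ is neither convex nor monotone.

\subsection{Overview}
\subsubsection{The literature}
Namah and Roquejoffre \cite{NR} proved convergence for convex Hamiltonians that are minimal at $p=0$. Fathi \cite{Fathi} proved it for smooth, strictly convex, superlinear Hamiltonians, and Davini and Siconolfi \cite{DS} for all continuous, strictly convex, coercive ones. Cagnetti, Gomes, Mitake and Tran \cite{CGMT} treated uniformly convex Hamiltonians with a degenerate diffusion.

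Much less is known without convexity. Barles and Souganidis \cite{BS} gave sufficient conditions, later refined by Barles, Ishii and Mitake \cite{BIM}. Roughly speaking, these ask $H-c$ to behave like a strictly convex function along rays issuing from $\{H\leq c\}$. They are suited to star-shaped sublevel sets, whereas the sublevel sets of \eqref{radial} are unions of annuli. More recently, Tran \cite{Tran} obtained a representation formula for $C^2$ nonconvex Hamiltonians and proved convergence under additional assumptions. For equations independent of $x$, see Panov \cite{Panov}. To our knowledge, convergence for \eqref{radial} has been open even for the double well $(|p|^2-1)^2+V(x)$ with a general potential in dimension $d\geq2$.

The class \eqref{radial} is better understood in homogenization. After the work of Armstrong, Tran and Yu \cite{ATY} on the double well, Qian, Tran and Yu \cite{QTY} decomposed such Hamiltonians into quasiconvex and quasiconcave components. Gao \cite{Gao} extended the decomposition to uneven, inseparable Hamiltonians generated by a min-max formula. Both \cite{QTY} and \cite{Gao} require the heights of the wells and of the peaks to be monotonically ordered. We apply their idea to the large time problem. Here the ordering turns out to be unnecessary as soon as $H$ is Lipschitz in $x$.

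\subsubsection{The difficulties and the key ideas}
An oscillation that survives for all time has to be carried by some recurrent motion. In the convex case this motion follows minimizing curves. In the nonconvex case there are no such curves, and the gradient can jump from one layer of $H$ to another. Increasing and decreasing layers contribute to the action with opposite signs, so no single inequality controls a motion that uses both.

We first pass to stationary equations. If a solution does not converge, suitable envelopes in time give local subsolutions $\alpha_e$ and supersolutions $\beta_e$ of $H=e$, for all $e$ near an energy $E$. The functions $\alpha_E$ and $\beta_E$ touch on a compact contact set. Envelopes in time already appear in \cite{BS,BIM}. We choose $E$ so that the optimal time lag is unique. This makes $\alpha_e-\alpha_E$ small compared with $|e-E|$ near a contact point.

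Next we use the key idea of \cite{QTY,Gao}. If one solves the even dual of the equation for a quasiconvex component and changes the sign of the solution, the superdifferentials of the result lie on a prescribed level surface. This function is then a subsolution for the whole nonconvex Hamiltonian, whatever $H$ does inside that surface. We use a local version with frozen coefficients, in which the reflected solution is a cone. A cone barrier of this kind was used for the double well by Gomes, Mitake and Tran \cite{GMT}. It shows that a steep slope of $\beta_E$ persists downhill, and that a steep slope of $\alpha_E$ persists uphill (Lemmas \ref{descent} and \ref{ascent}).

The main obstacle is that two adjacent layers can merge and disappear as $x$ varies, so that the gradient drops to an inner layer. Lemma \ref{turning} shows that this cannot happen on the contact set: it would force $\alpha_e-\alpha_E$ to be of exact order $|e-E|$. The outermost layer met by the contact set is therefore invariant (Proposition \ref{step}). A single layer can then be excluded by arguments of convex type.

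\subsection{The assumptions and main results}
We consider Hamiltonians
\[
H(p,x)=h(\varrho(p,x),x).
\]
Here $\varrho:\RR^d\times\TT^d\to[0,\infty)$ and $h:[0,\infty)\times\TT^d\to\RR$ are continuous, and tend to $+\infty$, uniformly in $x$, as their first argument tends to infinity. Write
\[
Q(r,x):=\{p\mid\varrho(p,x)<r\},\qquad K(r,x):=\{p\mid\varrho(p,x)\leq r\}.
\]
\begin{enumerate}
\item[(A1)] Convex level sets. For all $r>0$ and all $x$, the set $Q(r,x)$ is nonempty and convex, and its closure is $K(r,x)$.
\item[(A2)] Layers. There are \emph{turning radii} $0=r_0<r_1<\cdots$ and alternating signs $s_k\in\{\pm1\}$ such that $s_kh(\cdot,x)$ is strictly increasing on $[r_k,r_{k+1})$ for all $x$. The sequence $(r_k)$ either tends to $\infty$, or is finite and ends with the value $\infty$. The $k$-th \emph{layer} is $\Sigma_k(x):=\{p\mid r_k\leq\varrho(p,x)<r_{k+1}\}$.
\item[(A3)] Regularity or ordering. At least one of the following holds.
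\begin{enumerate}
\item[(L)] $H(p,\cdot)$ is Lipschitz, uniformly for $p$ in bounded sets.
\item[(M)] $s_kh(r,x)\geq s_kh(r_k,x)$ for every layer $k$, all $r\leq r_k$ and all $x$.
\end{enumerate}
\item[(A4)] Nondegeneracy. Each layer satisfies at least one of the following.
\begin{enumerate}
\item[(i)] It encloses the origin. For $k\geq1$ this means $\varrho(0,x)<r_k$ for all $x$. For $k=0$ it means $\varrho(0,x)=0$ for all $x$.
\item[(ii)] For each $x$, the function $s_kH(\cdot,x)$ agrees on $\Sigma_k(x)$ with a strictly convex function on $\RR^d$.
\end{enumerate}
\end{enumerate}

\begin{remark}
Suppose there are finitely many layers. Extending the branches of $h$ monotonically writes $H$ as a min-max of stably paired quasiconvex and quasiconcave Hamiltonians, as in \cite{Gao}. Condition (M) is a pointwise form of the ordering assumed in \cite{QTY,Gao}. It holds automatically if there are at most two layers.
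\end{remark}

\begin{theorem}\label{main}
If (A1) - (A4) hold, then $H$ is convergent.
\end{theorem}

We call $\varphi$ \emph{piecewise strictly monotone} if every bounded interval splits into finitely many intervals on which $\varphi$ is strictly monotone. Every nonconstant real analytic function on $[0,\infty)$ has this property.

\begin{theorem}\label{isotropic}
Let $d\geq1$, and let $\varphi\in C([0,\infty))$ be piecewise strictly monotone with $\varphi(r)\to\infty$ as $r\to\infty$. Then $\varphi(|p|)+V(x)$ is convergent for every Lipschitz function $V$ on $\TT^d$. For the double well $\varphi(r)=(r^2-1)^2$, and for every other such profile satisfying (M), it suffices that $V$ be continuous.
\end{theorem}

With one layer and $\varrho=H-\min_pH$, Theorem \ref{main} gives back the theorems of \cite{NR} and \cite{Fathi,DS} on the torus. It also covers uneven Hamiltonians, such as $\big||p+A(x)|^2-1\big|+V(x)$ with $A$ and $V$ continuous.

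The example $|p+1|-1$ shows that (A4) cannot be dropped. The shape of the level sets matters as well. A convex even Hamiltonian is minimal at $p=0$, hence convergent. Without convexity, evenness is not enough.

\begin{theorem}\label{even}
There are an even, coercive, locally Lipschitz function $G$ on $\RR^2$ and a Lipschitz function $V$ on $\TT^2$ such that $G(p)+V(x)$ is not convergent.
\end{theorem}

We do not treat profiles with plateaus or with accumulating turning radii, and we do not know whether (A3) can be removed.

\section{Preliminaries}

Functions on $\TT^d$ are identified with periodic functions on $\RR^d$. We use the stability of viscosity solutions under locally uniform limits, and the following standard facts.

\begin{proposition}[see \cite{LPV,Barles,BIM}]\label{standard}
Let $H$ be continuous and coercive.
\begin{enumerate}
\item[(i)] There is a unique $c$ for which \eqref{EP} has a continuous solution.
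\item[(ii)] For each $u_0\in C(\TT^d)$, \eqref{HJ} has a unique uniformly continuous solution. It is Lipschitz on $\TT^d\times[0,\infty)$ if $u_0$ is Lipschitz.
\item[(iii)] For two such solutions, $\|u(\cdot,t)-\tilde u(\cdot,t)\|_\infty$ is nonincreasing in $t$.
\end{enumerate}
\end{proposition}

Subtracting $c$ from $h$, we assume $c=0$. By (iii), the initial data whose solutions converge form a closed subset of $C(\TT^d)$, and each limit solves \eqref{EP} by stability. So it is enough to consider Lipschitz data.

\emph{Until the proof of Theorem \ref{main} is complete, we assume (A1) - (A4) and fix a Lipschitz solution $U$ of \eqref{HJ} that does not converge.} Let $L>0$ be a Lipschitz constant of $U$, and let $C_0:=\sup|U|<\infty$.

\begin{notation}
Put $S_\tau u(x,t):=u(x,t+\tau)$. Let $\Omega$ be the set of locally uniform limits on $\TT^d\times\RR$ of sequences $S_{t_n}U$ with $t_n\to\infty$. It is a nonempty compact metrizable space, and each $S_\tau$ is a homeomorphism of $\Omega$. Every $u\in\Omega$ solves the equation for all $t\in\RR$, is $L$-Lipschitz, and satisfies $|u|\leq C_0$. Define the bounded continuous function
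\[
\Theta(\ell):=\max_{(u,x)\in\Omega\times\TT^d}\big[u(x,0)-u(x,\ell)\big],\qquad \ell\in\RR .
\]
Finally, fix $\nu>0$ such that $\overline B_\nu(0)\subset Q(r_k,x)$ for all $x$ and all $k\geq1$ that satisfy (A4)(i). This is possible because only the smallest such $k$ has to be checked.
\end{notation}

\begin{lemma}\label{energy}
There is $E$ with $s_0E<0$ such that $\Theta(\ell)-E\ell$ has a unique maximizer $T$ on the half-line $\{\ell\mid E\ell\geq0\}$, and the maximum $F$ satisfies
\begin{equation}\label{small}
0<ET<\frac{\nu}{L}\,F .
\end{equation}
\end{lemma}

\begin{proof}
Let $I:=\{\ell\mid s_0\ell\leq0\}$ and $F_0:=\sup_I\Theta$. Suppose $F_0\leq0$. Then every $u\in\Omega$ is monotone in $t$, so $S_nu$ converges to some $v\in\Omega$ that is independent of $t$. Thus $v$ solves \eqref{EP} and $U(\cdot,t_n)\to v$ along a sequence. Proposition \ref{standard}(iii) gives $U(\cdot,t)\to v$, a contradiction. Hence $F_0>0$.

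For $s_0E<0$ let $F(E):=\max_{\ell\in I}[\Theta(\ell)-E\ell]$. This function is convex, and $F(E)\to F_0$ as $E\to0$. If $T$ is a maximizer, then $-T$ is a subgradient of $F$ at $E$, and
\[
0\leq ET=\Theta(T)-F(E)\leq F_0-F(E).
\]
Choose $E$ close to $0$ at which $F$ is differentiable. Then $T$ is unique and the second inequality in \eqref{small} holds. Also $T\neq0$, because $\Theta(0)=0<F(E)$.
\end{proof}

We fix these $E,T,F$ and put $\theta:=|T|/4$.

\begin{definition}[the contact set and the envelopes]
The \emph{contact set} is the nonempty compact set
\[
\cM:=\{(u,x)\in\Omega\times\TT^d\mid u(x,0)-u(x,T)=F+ET\}.
\]
For $u\in\Omega$ and $e\in\RR$, the \emph{envelopes} are
\[
\alpha^u_e(y):=\max_{|\tau|\leq\theta}\big[u(y,\tau)+e\tau\big],\qquad
\beta^u_e(y):=\min_{|\tau|\leq\theta}\big[u(y,T+\tau)+e\tau\big]+F+ET .
\]
Let $\cO$ be the set of $(u,y,e)$ for which all optimal $\tau$ in both problems satisfy $|\tau|<\theta/2$.
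\end{definition}

The envelopes are $L$-Lipschitz in $y$ and continuous in $(u,y,e)$, and $\cO$ is open. When $u$ is clear we drop it from the notation, and we write $\alpha=\alpha_E$ and $\beta=\beta_E$.

\begin{lemma}\label{envelopes}
The envelopes have the following properties.
\begin{enumerate}
\item[(i)] In the open set $\{y\mid(u,y,e)\in\cO\}$, the function $\alpha^u_e$ is a subsolution and $\beta^u_e$ is a supersolution of $H(Dw,y)=e$.
\item[(ii)] If $|\tau|<\theta/2$ and both $(u,y,e)$ and $(S_\tau u,y,e)$ lie in $\cO$, then
\[
\alpha^{S_\tau u}_e(y)=\alpha^u_e(y)-e\tau,\qquad \beta^{S_\tau u}_e(y)=\beta^u_e(y)-e\tau .
\]
\item[(iii)] We have $\alpha\leq\beta$ everywhere. If $\alpha(y)=\beta(y)$, the two problems have the same unique optimizer $\tau$, and $(S_\tau u,y)\in\cM$. If $(u,x)\in\cM$, then $\alpha(x)=\beta(x)=u(x,0)$ and the optimizer is $0$.
\item[(iv)] There is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that, for $(u,x)\in\cM$, all optimizers at $(u,y,e)$ satisfy $|\tau|\leq\omega(|y-x|+|e-E|)$. Consequently,
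\begin{equation}\label{flat}
|\alpha_e(y)-\alpha(y)|,\ |\beta_e(y)-\beta(y)|\leq|e-E|\,\omega(|y-x|+|e-E|).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\alpha_e-\phi$ have a local maximum at $y$, with $\phi\in C^1$, and let $\tau$ be optimal at $y$. Since $|\tau|<\theta$, the function $u(z,t)+et-\phi(z)$ has a local maximum at $(y,\tau)$. Hence $H(D\phi(y),y)\leq e$. The proof for $\beta_e$ is the same.

(ii) The numbers $\alpha^u_e(y)$ and $\alpha^{S_\tau u}_e(y)+e\tau$ are the maxima of $u(y,t)+et$ over $|t|\leq\theta$ and over $|t-\tau|\leq\theta$. Each interval contains the maximizers for the other, so the maxima agree. The same applies to $\beta_e$.

(iii) Let $\tau,\tau'$ be optimal for $\alpha(y),\beta(y)$, and put $\ell:=T+\tau'-\tau$. Then $E\ell>0$ and
\[
\alpha(y)-\beta(y)=u(y,\tau)-u(y,\tau+\ell)-E\ell-F\leq\Theta(\ell)-E\ell-F\leq0 .
\]
Equality forces $\ell=T$, that is $\tau=\tau'$, and then $(S_\tau u,y)\in\cM$. This holds for every pair of optimizers, so they are unique. If $(u,x)\in\cM$, then $\alpha(x)\geq u(x,0)\geq\beta(x)$, which gives the last claim.

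(iv) Let $(u_n,x_n)\in\cM$ and $|y_n-x_n|+|e_n-E|\to0$, and let $\tau_n$ be optimal at $(u_n,y_n,e_n)$. By compactness, every limit point of $\tau_n$ is optimal at a point of $\cM\times\{E\}$, so it is $0$. This gives $\omega$. To get \eqref{flat}, insert an optimizer for each of the energies $e,E$ into the problem for the other.
\end{proof}

Fix $\delta_0>0$ with $\omega(2\delta_0)<\theta/2$. Then $(u,y,e)\in\cO$ whenever $(u,x)\in\cM$, $|y-x|\leq\delta_0$ and $|e-E|\leq\delta_0$.

\begin{notation}
For a compact set $C\subset\RR^d$ let $\sigma_C(\zeta):=\max_{p\in C}p\cdot\zeta$, and write $\sigma_{r,x}:=\sigma_{K(r,x)}$. We use three elementary facts.
\begin{enumerate}
\item[(F1)] If $w$ is Lipschitz on a ball and $Dw\in C$ a.e., then $w(y)-w(z)\leq\sigma_C(y-z)$ in that ball. This follows by mollification.
\item[(F2)] If $C\subset\operatorname{int}C'$, then $\sigma_{C'}(\zeta)\geq\sigma_C(\zeta)+\kappa|\zeta|$ for some $\kappa>0$.
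\item[(F3)] A neighborhood of $K(r,x)$ contains $K(r',x')$ for all $(r',x')$ near $(r,x)$. A compact subset of $Q(r,x)$ lies in $Q(r',x')$ for all $(r',x')$ near $(r,x)$.
\end{enumerate}
\end{notation}

\section{Some properties of the envelopes}\label{sec3}

We measure the steepness of the envelopes by $\varrho$. Nearby solutions and energies are included in the definition, so that it is stable under limits.

\begin{definition}[the slopes]
For $(u,y)\in\Omega\times\TT^d$, let $a(u,y)$ be the largest limit of
$\varrho(D\alpha^{u_n}_{e_n}(z_n),z_n)$ over all sequences $(u_n,z_n,e_n)\to(u,y,E)$ such that $u_n\in\Omega$ and the gradient exists. Define $b(u,y)$ in the same way from $\beta$, and put $\lambda:=\min\{a,b\}$.
\end{definition}

\begin{lemma}\label{slopes}
The functions $a,b,\lambda$ are bounded and upper semicontinuous. Moreover:
\begin{enumerate}
\item[(i)] If $(u,y,E)\in\cO$, then $h(a(u,y),y)\leq E\leq h(b(u,y),y)$.
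\item[(ii)] If also $|\tau|<\theta/2$ and $(S_\tau u,y,E)\in\cO$, then $a$ and $b$ take the same values at $(S_\tau u,y)$ as at $(u,y)$.
\item[(iii)] If $a(u,y)<r$, there are a compact set $C\subset Q(r,y)$ and a ball around $y$ in which $D\alpha^u_e\in C$ a.e., for all $e$ near $E$. The same holds for $b$ and $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
All gradients are bounded by $L$, and $\varrho$ is uniformly continuous on bounded sets. The first assertion and (iii) follow from this and the definition. For (i), pass to the limit in Lemma \ref{envelopes}(i) at points of differentiability. For (ii), note that the identities in Lemma \ref{envelopes}(ii) hold in a neighborhood of $(u,y,E)$, and that $S_\tau$ is a homeomorphism.
\end{proof}

\subsection{A symmetry property}\label{symmetry}
We use the following form of the duality in \cite{Gao}. If $\tilde w(y):=-w(-y)$, then the sub- and superdifferentials satisfy $D^\pm\tilde w(y)=D^\mp w(-y)$. Set
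\begin{gather*}
\tilde\varrho(p,y):=\varrho(p,-y),\qquad \tilde h(r,y):=-h(r,-y),\qquad\tilde E:=-E,\\
\tilde\alpha^u_{-e}(y):=-\beta^u_e(-y),\qquad\tilde\beta^u_{-e}(y):=-\alpha^u_e(-y).
\end{gather*}
Then $\tilde\alpha$ and $\tilde\beta$ are sub- and supersolutions for $\tilde H(p,y)=-H(p,-y)$. The ordering $\alpha\leq\beta$, the estimate \eqref{flat} and (A1) - (A3) are preserved. The slopes $a$ and $b$ are exchanged, and every $s_k$ changes sign. Sections \ref{sec3} and \ref{sec4} do not use the coercivity of $h$. So each argument there has a mirror image, which we invoke by the words ``by symmetry''.

\subsection{Steep supersolutions}

\begin{lemma}\label{descent}
Let $(u,x,E)\in\cO$, $0<r<b(u,x)$ and $h(r,x)<E$. For every small $\delta>0$ there is $y$ with $|y-x|=\delta$ such that
\[
\beta(x)-\beta(y)\geq\sigma_{r,x}(x-y)\qquad\text{and}\qquad b(u,y)\geq r .
\]
\end{lemma}

\begin{proof}
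\underline{Step 1: the reflected cone.} Choose $r'\in(r,b(u,x))$ with $h(\cdot,x)<E$ on $[r,r']$. For small $\epsilon>0$, the set
\[
J:=\{p\mid\operatorname{dist}(p,K(r,x))^2+\epsilon^3|p|^2\leq\epsilon^2\}
\]
is compact and strictly convex, with $K(r,x)\subset\operatorname{int}J$ and $J\subset Q(r',x)$. In particular $H(\cdot,x)<E$ on $\partial J$. By strict convexity, $\sigma_J$ is $C^1$ away from $0$, with gradient in $\partial J$.

Let $B:=B_\delta(x)$. For small $\delta$ and all $y\in\overline B$ we have $(u,y,E)\in\cO$, $K(r,y)\subset\operatorname{int}J$, and $H(\cdot,y)<E-\delta$ on $\partial J$. Thus, for each $z$, the reflected cone $\phi_z(y):=-\sigma_J(z-y)$ satisfies
\begin{equation}\label{cone}
H(D\phi_z(y),y)<E-\delta,\qquad y\in B\setminus\{z\}.
\end{equation}

\underline{Step 2: comparison.} Take $(u_n,z_n,e_n)\to(u,x,E)$ realizing $b(u,x)$, and put $\beta_n:=\beta^{u_n}_{e_n}$. For large $n$, the function $\beta_n$ is a supersolution of $H=e_n$ in $B$, with $e_n>E-\delta$, $z_n\in B$ and $D\beta_n(z_n)\notin J$.

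By \eqref{cone}, the minimum of $\beta_n-\phi_{z_n}$ over $\overline B$ is not attained in $B\setminus\{z_n\}$. It is not attained at $z_n$ either. Indeed, there is $\zeta$ with $D\beta_n(z_n)\cdot\zeta>\sigma_J(\zeta)$, so the value at $z_n-t\zeta$ is smaller for small $t>0$. Hence the minimum is attained on $\partial B$. Letting $n\to\infty$, we find $y\in\partial B$ that minimizes $\beta-\phi_x$ over $\overline B$. Therefore
\begin{equation}\label{ray}
\beta(y+t(x-y))-\beta(y)\geq t\,\sigma_J(x-y),\qquad0\leq t\leq1 .
\end{equation}
Taking $t=1$ gives the first claim. If $b(u,y)<r$, then Lemma \ref{slopes}(iii) and (F1) bound the left side of \eqref{ray} by $t\,\sigma_{r,y}(x-y)$ for small $t$. Since $K(r,y)\subset\operatorname{int}J$, this contradicts (F2).
\end{proof}

\subsection{Steep subsolutions}

\begin{lemma}\label{ascent}
Let $(u,x,E)\in\cO$, $0<r<a(u,x)$ and $h(r,x)>E$. For every small $\delta>0$ there is $y$ with $|y-x|=\delta$ such that
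\[
\alpha(y)-\alpha(x)\geq\sigma_{r,x}(y-x)\qquad\text{and}\qquad a(u,y)\geq r .
\]
\end{lemma}

\begin{proof}
Apply the proof of Lemma \ref{descent} to $\tilde\beta$ at the point $-x$, with the notation of Section \ref{symmetry}.
\end{proof}

\section{The propagation of the contact set}\label{sec4}

\subsection{The turning radii}

\begin{proposition}\label{regular}
Let $(u,x)\in\cM$. Then $h(\lambda(u,x),x)=E$, and $\lambda(u,x)\in(r_k,r_{k+1})$ for some $k$. Moreover, $\lambda(u,x)=a(u,x)$ if $s_k=1$, and $\lambda(u,x)=b(u,x)$ if $s_k=-1$.
\end{proposition}

\begin{proof}
Combine Lemmas \ref{between} and \ref{turning} below.
\end{proof}

In these two lemmas, $a,b,\lambda$ are evaluated at a fixed point $(u,x)\in\cM$, and $k$ is the index with $\lambda\in[r_k,r_{k+1})$.

\begin{lemma}\label{between}
If $a<b$, then $h(\cdot,x)\geq E$ on $[a,b]$. If $b<a$, then $h(\cdot,x)\leq E$ on $[b,a]$. In all cases $h(\lambda,x)=E$. Moreover, $\lambda=a$ if $s_k=1$, and $\lambda=b$ if $s_k=-1$.
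\end{lemma}

\begin{proof}
Suppose $a<r<b$ and $h(r,x)<E$. Recall that $\alpha\leq\beta$, with equality at $x$. So Lemma \ref{descent} gives points $y\neq x$, arbitrarily close to $x$, with
\[
\alpha(x)-\alpha(y)\geq\beta(x)-\beta(y)\geq\sigma_{r,x}(x-y).
\]
Since $a<r$, this contradicts Lemma \ref{slopes}(iii), (F1) and (F2). The first claim follows, and the second follows by symmetry.

Now use $h(a,x)\leq E\leq h(b,x)$. If $a<b$, then $h(a,x)=E$ and $s_k=1$. If $b<a$, then $h(b,x)=E$ and $s_k=-1$. If $a=b$, then $h(\lambda,x)=E$. This gives the remaining claims.
\end{proof}

\begin{lemma}\label{turning}
We have $\lambda\neq r_k$.
\end{lemma}

\begin{proof}
Suppose $\lambda=r_k$. By symmetry we may assume $s_k=1$. Then $a=r_k$ and $h(r_k,x)=E$. For small $\delta>0$ put
\[
\xi:=\delta+\max\big\{|H(p,z)-H(p,x)|\ \big|\ |p|\leq L,\ |z-x|\leq\delta\big\},\qquad e:=E-\xi .
\]
Then $\xi\to0$ as $\delta\to0$. Lemma \ref{envelopes}(i) and Lemma \ref{slopes}(iii) give, for a.e. $z\in B_\delta(x)$,
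\begin{equation}\label{frozen}
H(D\alpha_e(z),x)<E\qquad\text{and}\qquad\varrho(D\alpha_e(z),x)<r_{k+1}.
\end{equation}

\underline{Case 1: $k=0$, or (M) holds.} Then $h(\cdot,x)\geq E$ on $[0,r_{k+1})$, so \eqref{frozen} is impossible.

\underline{Case 2: $k\geq1$ and (L) holds.} Since $h(\cdot,x)\geq E$ on $[r_{k-1},r_{k+1})$, \eqref{frozen} gives $D\alpha_e\in K(r_{k-1},x)$ a.e. in $B_\delta(x)$. Fix $r\in(r_{k-1},r_k)$. Then $r<a$ and $h(r,x)>E$. By Lemma \ref{ascent}, (F2) and (F1), there is $y$ with $|y-x|=\delta$ and
\[
\alpha(y)-\alpha(x)\geq\sigma_{r,x}(y-x)\geq\sigma_{r_{k-1},x}(y-x)+\kappa\delta\geq\alpha_e(y)-\alpha_e(x)+\kappa\delta .
\]
Here $\kappa>0$ does not depend on $\delta$. Now \eqref{flat} yields
\[
\kappa\delta\leq2\xi\,\omega(\delta+\xi).
\]
By (L) we have $\xi=O(\delta)$, so the right side is $o(\delta)$. This is a contradiction.
\end{proof}

\subsection{The outermost layer}
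The function $\lambda$ attains its maximum on $\cM$. From now on, $k$ is the index for which this maximum lies in $(r_k,r_{k+1})$. Put $s:=s_k$ and
\[
\cN:=\{(u,x)\in\cM\mid\lambda(u,x)\geq r_k\},\qquad
w^u_e:=\begin{cases}\alpha^u_e&\text{if }s=1,\\ \beta^u_e&\text{if }s=-1.\end{cases}
\]
The set $\cN$ is nonempty and compact. Let $R(e,y)$ be the root of $h(\cdot,y)=e$ in $(r_k,r_{k+1})$, when it exists. The domain of $R$ is open and $R$ is continuous. By Proposition \ref{regular}, $R(E,x)=\lambda(u,x)$ for $(u,x)\in\cN$. Write
\[
K_e(y):=K(R(e,y),y),\qquad Q_e(y):=Q(R(e,y),y).
\]

\begin{lemma}\label{confine}
There is $\delta_1\in(0,\delta_0)$ such that, for all $(u,x)\in\cN$ and $|e-E|\leq\delta_1$, the function $R(e,\cdot)$ is defined on $\overline B_{\delta_1}(x)$ and
\[
Dw^u_e(y)\in K_e(y)\qquad\text{for a.e. }y\in B_{\delta_1}(x).
\]
\end{lemma}

\begin{proof}
The first claim follows from the compactness of $\cN$. For the second, assume $s=1$ by symmetry. By Proposition \ref{regular}, $a<r_{k+1}$ on $\cN$. The definition of $a$ and compactness give a uniform $\delta_1$ such that $\varrho(D\alpha^u_e(y),y)<r_{k+1}$ a.e. in $B_{\delta_1}(x)$. Values in $(R(e,y),r_{k+1})$ are excluded because $H(D\alpha^u_e(y),y)\leq e$.
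\end{proof}

The next proposition says that one can always move on within $\cN$. Its proof combines Lemma \ref{descent} with the convex combination argument for eikonal equations in \cite{Ishii}.

\begin{proposition}\label{step}
Let $(u,x)\in\cN$ and $0<\delta<\delta_1$. Let $Z$ be Lipschitz on $\overline B_\delta(x)$ with $DZ\in C$ a.e., where $C$ is compact and $C\subset Q_E(y)$ for all $y\in\overline B_\delta(x)$. Then there are $y$ and $\tau$, with $|y-x|=\delta$ and $|\tau|\leq\omega(\delta)$, such that
\[
(S_\tau u,y)\in\cN,\qquad w^u_E(y)=u(y,\tau)+E\tau,\qquad s(Z-w^u_E)(y)\geq s(Z-w^u_E)(x).
\]
\end{proposition}

\begin{proof}
By symmetry assume $s=1$, so that $w^u_E=\alpha$. The set
\[
\Gamma:=\{y\in\overline B_\delta(x)\mid b(u,y)\geq r_k\}
\]
is compact and contains $x$. Since $h(\cdot,y)<E$ on $[r_k,R(E,y))$, Lemma \ref{slopes}(i) gives $b(u,y)\geq R(E,y)$ on $\Gamma$. For $\mu\in(0,1)$ put $Z_\mu:=(1-\mu)\alpha+\mu Z$, and let $y_\mu$ maximize $Z_\mu-\beta$ over $\Gamma$.

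\underline{Step 1: $|y_\mu-x|=\delta$.} Suppose that $z:=y_\mu$ lies in the open ball. By (A1), the compact set $(1-\mu)K_E(z)+\mu C$ lies in $Q_E(z)$. Hence it lies in $Q(r,z)$ for some $r\in(r_k,R(E,z))$. By Lemma \ref{confine} and (F3), $DZ_\mu$ lies in a compact subset of $Q(r,z)$ a.e. near $z$.

We have $h(r,z)<E$ and $r<b(u,z)$. So Lemma \ref{descent}, (F1) and (F2) give a point $z'\in\Gamma$, close to $z$, with
\[
\beta(z)-\beta(z')\geq\sigma_{r,z}(z-z')>Z_\mu(z)-Z_\mu(z').
\]
This contradicts the maximality at $z$.

\underline{Step 2: the limit $\mu\to0$.} Comparing $y_\mu$ with $x$ gives
\[
\mu\big[(Z-\alpha)(y_\mu)-(Z-\alpha)(x)\big]\geq(\beta-\alpha)(y_\mu)\geq0 .
\]
So a limit point $y\in\Gamma$ of $y_\mu$ satisfies $|y-x|=\delta$, $\alpha(y)=\beta(y)$ and $(Z-\alpha)(y)\geq(Z-\alpha)(x)$. Lemma \ref{envelopes}(iii) and (iv) give $\tau$ with $|\tau|\leq\omega(\delta)$, $\alpha(y)=u(y,\tau)+E\tau$ and $(S_\tau u,y)\in\cM$.

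By Lemma \ref{slopes}(ii), $b(S_\tau u,y)\geq r_k$. If $a(S_\tau u,y)<r_k$, Lemma \ref{between} would give $h(r_k,y)\geq E$, which is false. Hence $(S_\tau u,y)\in\cN$.
\end{proof}

\section{Convergence}

We now show that the layer $k$ can satisfy neither alternative in (A4).

\begin{lemma}\label{lyapunov}
There are no $e_1,e_2\in[E-\delta_1,E+\delta_1]$ and $m_1,m_2\geq0$ such that $m_1e_1+m_2e_2=E$ and
\begin{equation}\label{inclusion}
m_1K_{e_1}(x)+m_2K_{e_2}(x)\subset Q_E(x)\qquad\text{for all }(u,x)\in\cN .
\end{equation}
\end{lemma}

\begin{proof}
Suppose they exist, and put
\[
\Lambda(u,y):=m_1w^u_{e_1}(y)+m_2w^u_{e_2}(y)-w^u_E(y).
\]
Let $(u,x)$ maximize the continuous function $s\Lambda$ over $\cN$. Choose $\kappa>0$ so small that
\[
C:=m_1K_{e_1}(x)+m_2K_{e_2}(x)+\overline B_{2\kappa}(0)\subset Q_E(x).
\]
By Lemma \ref{confine} and (F3), Proposition \ref{step} applies for small $\delta$ to
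\[
Z(y):=m_1w^u_{e_1}(y)+m_2w^u_{e_2}(y)-s\kappa|y-x| .
\]
It gives $(S_\tau u,y)\in\cN$ with $s\Lambda(u,y)\geq s\Lambda(u,x)+\kappa\delta$. By Lemma \ref{envelopes}(ii) and $m_1e_1+m_2e_2=E$, we have $\Lambda(S_\tau u,y)=\Lambda(u,y)$. This contradicts the maximality.
\end{proof}

\begin{lemma}\label{caseconvex}
The layer $k$ does not satisfy (A4)(ii).
\end{lemma}

\begin{proof}
Suppose it does. We verify \eqref{inclusion} for $e_1=E-s\delta_1$, $e_2=E+s\delta_1$ and $m_1=m_2=\frac12$. Fix $(u,x)\in\cN$, and let $f$ be strictly convex with $f=sH(\cdot,x)$ on $\Sigma_k(x)$. Since $f=se_i$ on $\partial K_{e_i}(x)$, we have $f\leq se_i$ on $K_{e_i}(x)$.

Let $p_i\in K_{e_i}(x)$ and $p:=\frac12(p_1+p_2)$. Then $f(p)<sE$. This follows from strict convexity if $p_1\neq p_2$, and from $se_1<sE$ if $p_1=p_2$. Since $K_{e_1}(x)\subset K_{e_2}(x)$, we also have $p\in K_{e_2}(x)$, so $\varrho(p,x)<r_{k+1}$. If $\varrho(p,x)\geq R(E,x)$, then $f(p)=sH(p,x)\geq sE$, which is false. Hence $p\in Q_E(x)$. This contradicts Lemma \ref{lyapunov}.
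\end{proof}

\begin{lemma}\label{casecentered}
The layer $k$ does not satisfy (A4)(i).
\end{lemma}

\begin{proof}
Suppose it does.

\underline{Case 1: $k=0$.} Take $e_1=e_2=(1+\epsilon)E$, $m_1=1/(1+\epsilon)$ and $m_2=0$, with $\epsilon>0$ small. Since $s_0E<0$, we have $R(e_1,x)<R(E,x)$. The convex set $K_{e_1}(x)$ contains $0$, so
\[
m_1K_{e_1}(x)\subset K_{e_1}(x)\subset Q_E(x).
\]
This contradicts Lemma \ref{lyapunov}.

\underline{Case 2: $k\geq1$.} We show that the oscillation would travel too slowly for a Lipschitz function. By the choice of $\nu$, Proposition \ref{step} applies with $Z(y)=-s\nu|y-x|$ at every point of $\cN$ and for every $\delta<\delta_1$. Its conclusion reads
\[
s\big[u(x,0)-u(y,\tau)-E\tau\big]\geq\nu\delta .
\]
Start from $(u,x_0)\in\cN$ and $t_0=0$, and iterate. We obtain $x_n\in\RR^d$ and $t_n\in\RR$ with
\[
(S_{t_n}u,x_n)\in\cN,\qquad|x_{n+1}-x_n|=\delta,\qquad|t_{n+1}-t_n|\leq\omega(\delta).
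\]
Summing the inequalities gives
\begin{equation}\label{slow}
n\nu\delta\leq2C_0-sEt_n .
\end{equation}
In particular, there is $\iota\in\{\pm1\}$ with $\iota t_n/T\to+\infty$. For each integer $m\geq0$, let $n_m$ be the first index with $\iota t_n/T\geq m$, and put $z_m:=x_{n_m}$. Then $|t_{n_m}-\iota mT|\leq\omega(\delta)$. The definition of $\cM$ and $ET>0$ give
\[
u(z_m,\iota mT)-u(z_m,(\iota m+1)T)\geq F-2L\omega(\delta).
\]
Sum over $0\leq m<M$. Consecutive terms share one time, so the sum telescopes up to the errors $L|z_{m+1}-z_m|$. Using \eqref{slow}, we get
\begin{align*}
M\big(F-2L\omega(\delta)\big)&\leq2C_0+L\delta n_M\\
&\leq2C_0+\frac L\nu\big(2C_0+M\,ET+|E|\,\omega(\delta)\big).
\end{align*}
Divide by $M$, let $M\to\infty$, and then let $\delta\to0$. This gives $F\leq\frac L\nu ET$, contrary to \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{caseconvex} and \ref{casecentered} contradict (A4). So the nonconvergent solution $U$ does not exist.
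\end{proof}

\begin{proof}[Proof of Theorem \ref{isotropic}]
Take $\varrho(p,x)=|p|$ and $h(r,x)=\varphi(r)+V(x)$. Let the $r_k$ be the endpoints of the maximal intervals of monotonicity of $\varphi$. Then (A1) and (A2) hold, and every layer satisfies (A4)(i). If $V$ is Lipschitz, (L) holds. Condition (M) does not involve $V$, and it holds for the double well. Theorem \ref{main} applies in each case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Let $\chi(q):=\max\{-1,\min\{1,2q\}\}$ and
\[
G(p):=\big||p_2|-1\big|+\chi(p_2)\,p_1+2\max\{|p_1|-1,0\}.
\]
This function is even, coercive and locally Lipschitz. Let $W\geq0$ be an even, $1$-periodic Lipschitz function with $W(0)=W(\frac14)=0$, $0<W\leq\frac12$ on $(0,\frac14)$, and $W=3$ near $\frac12$. Put $V(x):=-W(x_2)$ and $g(y):=\int_0^y(1+W)$. For $0\leq x_2\leq1$ and small $\epsilon\in(0,\frac1{2\pi})$, define
\begin{gather*}
u^1:=g(x_2),\qquad u^2:=g(1-x_2),\\
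u^3:=g(x_2)+2\int_{\min\{x_2,1/4\}}^{1/4}W-\epsilon\big(2+\sin2\pi(x_1-t)\big).
\end{gather*}
Each is a $C^1$ solution of $u_t+G(Du)+V=0$. For $u^3$, note that $u^3_{x_2}=1\pm W\geq\frac12$, $u^3_t=-u^3_{x_1}$ and $|u^3_{x_1}|\leq1$. Let $u:=\min\{u^1,u^2,u^3\}$, extended periodically in $x_2$.

Near $x_2=0$ we have $u=g(|x_2|)$. On $x_2=0$ the superdifferential is empty, and the supersolution inequality holds because $G(0,p_2)\geq0=W(0)$. Elsewhere $u$ is a minimum of classical solutions, hence a supersolution. It remains to check the subsolution inequality where two of the $u^i$ are minimal. There the superdifferential is the segment joining their space-time gradients. For small $\epsilon$ there are two cases.

\underline{Case 1: $u^1=u^3$ and $0<x_2<\frac14$.} On the segment, $|p_2-1|\leq W\leq\frac12$ and the time component is $-p_1$. The left side of the equation equals $|p_2-1|-W\leq0$.

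\underline{Case 2: $u^2=u^3$ and $W(x_2)=3$.} On the segment, $p=(\mu q,8\mu-4)$ and the time component is $-\mu q$, where $\mu\in[0,1]$ and $|q|\leq1$. The left side of the equation equals
\[
\big||p_2|-1\big|-3+(\chi(p_2)-1)\mu q .
\]
If $p_2\geq\frac12$, the last term vanishes and the sum is nonpositive. If $|p_2|\leq1$, the sum is at most $1-3+2=0$. If $p_2\leq-1$, it is at most $-8\mu+2\mu\leq0$.

So $u$ is a viscosity solution that is periodic in time. It is not constant in time, since $u=u^3$ on $x_2=\frac14$.
\end{proof}

\end{document}
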